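\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{clm}{Claim}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lcs}{\operatorname{lcs}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\tax}{\operatorname{tax}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Bad}{\operatorname{Bad}}

\begin{document}
\title{Time versus Approximation for Multi-LCS over a Fixed Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A longest common subsequence (LCS) of $k$ strings of length $n$ can be found in time about $n^k$. Over an alphabet of size $q$, repeating a single symbol gives a $1/q$-approximation in linear time. Bhangale, Chakraborty and Kumar [APPROX'20] proved hardness of approximation over alphabets of size $n^{o(1)}$, by a reduction that cannot reach constant alphabets.

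For every fixed $q\ge2$, we determine the time needed to improve on $1/q$, up to a logarithmic factor in the exponent. We give a $(1/q+\eps)$-approximation running in time $k^{O(\log(1/\eps))}n^{O(\eps k+1)}$. We then show that this ratio requires time $n^{\Omega(\eps k/\log(1/\eps))}$ whenever $\eps\ge C\log^2k/k$, even if the strings have a common subsequence of length $(1-\eps)n$. The lower bound assumes only that satisfiability of circuits with $m$ inputs and depth $m^{1/4}$ takes time $2^{\Omega(m)}$. In particular, the best ratio achievable in time $f(k)\,n^{O(1)}$ is $1/q+\widetilde\Theta(1/k)$, already for binary strings.
\end{abstract}

\section{Introduction}
Comparing sequences through their \emph{longest common subsequence} (LCS) is a basic task in computational biology and text processing. Following~\cite{BCK20}, we write \emph{Multi-LCS} for the version with $k$ input strings. In applications the alphabet is usually small: two symbols for bits, four for DNA.

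Dynamic programming solves Multi-LCS on strings of length $n$ in time $O(kn^k)$. Over the binary alphabet the problem is NP-hard~\cite{Mai78}, and it is W[1]-hard with parameter $k$~\cite{Pie03}. At the other extreme, over $q$ symbols the longest common subsequence that repeats one symbol is a $1/q$-approximation.

Much less is known between these extremes. Over alphabets of linear size, the ratio $n^{-1+\delta}$ is NP-hard to achieve~\cite{JL95,Zuc07}. Jiang and Li~\cite{JL95} conjectured that even binary Multi-LCS is MAX-SNP-hard. Bhangale, Chakraborty and Kumar~\cite{BCK20} ruled out constant ratios over alphabets of size $n^{o(1)}$ under the Exponential Time Hypothesis (ETH), and observed that their approach says nothing about constant alphabets. For binary strings, these results leave open both that there is a polynomial-time approximation scheme and that the ratio $0.501$ already takes time $n^{k-O(1)}$.

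We show that neither is the case: over every fixed alphabet, the ratio $1/q+\eps$ costs time $n^{\widetilde\Theta(\eps k)}$. The lower bound assumes that satisfiability of low-depth circuits takes exponential time (Hypothesis~\ref{hyp} in Section~\ref{sec:prelims}). This assumption is weaker than ETH.

\begin{theorem}\label{thm:hard}
Assume Hypothesis~\ref{hyp}. For every $q\ge2$ there are $c,C>0$ such that the following holds whenever $k\ge2$ and $C\log^2k/k\le\eps\le1/5$. No algorithm running in time $O(n^{c\eps k/\log(1/\eps)})$ can distinguish, given $k$ strings of length $n$ over $q$ symbols, whether their LCS has length at least $(1-\eps)n$ or at most $(1/q+\eps)n$.
\end{theorem}

\begin{theorem}\label{thm:alg}
Fix $q\ge2$. For $k\ge2$ and $0<\eps\le1/5$, a $(1/q+\eps)$-approximate LCS of $k$ strings of length at most $n$ over $q$ symbols can be found deterministically in time $k^{O(\log(1/\eps))}\,n^{O(\eps k+1)}$.
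\end{theorem}

A $(1/q+2\eps)$-approximation distinguishes the two cases of Theorem~\ref{thm:hard}. So the exponents in the two theorems differ by a factor $O(\log(1/\eps))$. For constant $\eps$, no algorithm beats the trivial ratio by $\eps$ in time $f(k)\,n^{o(k)}$, let alone in polynomial time. In time $f(k)\,n^{O(1)}$, the ratio $1/q+1/k$ is achievable for $k\ge5$, while $1/q+2C\log^2k/k$ is not.

Theorem~\ref{thm:hard} follows from an unconditional reduction.

\begin{theorem}\label{thm:red}
For every $q\ge2$ there is $C>0$ such that the following holds for all fixed $k\ge2$ and $\eps$ with $C\log^2k/k\le\eps\le1/5$. A circuit $\varphi$ with $m$ inputs and depth at most $m^{1/4}$ can be mapped, in deterministic time $O(2^{Cm\log(1/\eps)/(\eps k)})$, to $k$ strings of equal length $n$ over $q$ symbols. Their LCS has length at least $(1-\eps)n$ if $\varphi$ is satisfiable, and at most $(1/q+\eps)n$ otherwise.
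\end{theorem}

The conjecture of Jiang and Li concerns polynomial-time reductions, and we do not prove it in that form. We obtain its algorithmic consequence under Hypothesis~\ref{hyp}, with the optimal ratio and with a constant number of strings.

\subsection{Techniques}
With only $k$ strings, the assignment has to be carried by the relative shifts of the strings in an alignment. A long alignment sweeps through every string, so the position in string $i$ has the form $x_i+t$, where $t$ is a common uniform mask. Each string thus sees a \emph{share} of the assignment, and nested shifts give several rounds of such masked messages. We run an interactive proof on the shares. At the end, the position in string $i$ determines a subset $E_i$ of a constant-size universe. For a satisfiable circuit these sets have a small union. Otherwise they contain disjoint subsets whose total size is much larger.

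Each element of the universe is then given its own length scale, and string $i$ gets periodic holes at the scales in $E_i$. A small union can be deleted at little cost. The difficulty is soundness. A subsequence need not keep the strings aligned, and it can favour different groups of strings in turn. We build the strings from blocks whose bias grows slowly from coarse scales to fine ones. Saving a $g_a$ fraction of the length in each block $a$ then costs a fraction of roughly $\sum_ag_a^2$ in \emph{every} block. A quadratic potential, carried down through the scales, shows that the holes force this cost to cancel the savings.

The algorithm tries a few words with $O(\log k)$ runs. If they all fail, each failed greedy embedding lies almost entirely inside the optimal solution. Two failures on the same string give a reference string that is long enough to beat $1/2$. The inputs can then be matched against the reference in groups of size $O(\eps k+1)$.

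\subsection{Related works}
\subsubsection{Results on the LCS problem}
Exact Multi-LCS needs time $n^{k-o(1)}$ over $O(k)$ symbols under Strong ETH~\cite{ABW15}. The closest algorithmic work is by Das and Saha~\cite{DS22}. If the LCS has length $\lambda n$, they achieve the ratio $\lambda/(2+\eps)$ in time about $n^{\lfloor k/2\rfloor+1}$, which does not improve on $1/2$ for binary strings. They also describe the grouping argument for nearly identical strings that is the last step of our algorithm. For two strings, the ratio $1/q$ was beaten in~\cite{RS20,AV21,HL23}, and approximation schemes are now known for LCS~\cite{MR26} and edit distance~\cite{OAI26}. Words with few runs were used as candidates in~\cite{RS20}, and the reduction from $q$ symbols to two is from~\cite{AV21}.

Our blocks refine the words with widely separated frequencies of Bukh and Ma~\cite{BM14} and Bukh, Guruswami and H{\aa}stad~\cite{BGH17}. Multi-scale arguments for such words appear in~\cite{GHL21}, and nested shifts appear in the lower bounds of~\cite{AKO10}. As in~\cite{BCK20}, we replace symbols of a large alphabet by words with small pairwise LCS.

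\subsubsection{Hardness results based on proof systems}
Protocols were turned into fine-grained inapproximability in~\cite{ARW17,CGLRR19}, and multi-party protocols into parameterized inapproximability in~\cite{KLM19}. The string problems in~\cite{ARW17,CGLRR19} ask for a closest pair in a large collection. We use the interactive proof of Goldwasser, Kalai and Rothblum~\cite{GKR15}, together with Shamir, packed and replicated secret sharing~\cite{Sha79,FY92,ISN87}. Checking a computation through the consistency of shares follows~\cite{BGW88,IKOS07}.

\section{Preliminaries}\label{sec:prelims}
\paragraph*{Notations:} We write $[n]=\{1,\dots,n\}$, and $\log$ has base $2$. The length of an LCS of $x$ and $x'$ is $\lcs(x,x')$. A \emph{run} is a maximal substring that repeats one symbol. The bracket $[c=b]$ is $1$ if $c=b$ and $0$ otherwise, and $\|\cdot\|$ is the Euclidean norm.

\subsection{Longest Common Subsequence}
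\begin{problem}
Given $k$ strings of length $n$ over $[q]$, the $\eps$-gap problem is to distinguish between:
\begin{itemize}
\item YES instance: some common subsequence has length at least $(1-\eps)n$.
\item NO instance: every common subsequence has length at most $(1/q+\eps)n$.
\end{itemize}
\end{problem}

\begin{definition}[Embedding, span, segment]
An \emph{embedding} of $Z$ in $T$ is an increasing, symbol-preserving map from the positions of $Z$ to those of $T$. The \emph{span} of an interval $I$ of $Z$ is the shortest interval of $T$ containing its image. Given $k$ embeddings of $Z$ in $T$, we write $\len_i(I)$ for the length of the span under the $i$th. If $T$ is cut into $t$ pieces, the \emph{segments} of $Z$ are the maximal intervals on which each embedding stays in one piece. There are at most $kt$ segments.
\end{definition}

The first lemma below is the standard greedy construction of deletion codes (see~\cite{SZ99}).

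\begin{lemma}\label{lem:code}
For $1\le t\le L$ and $\Gamma\ge2$, one can find in time $\Gamma^{O(L)}$ at least $\Gamma^t/\binom Lt^2$ words in $[\Gamma]^L$, no two of which have a common subsequence of length $t$.
\end{lemma}
\begin{proof}
Choose the words greedily. Each choice excludes at most $\binom Lt^2\Gamma^{L-t}$ words.
\end{proof}

\begin{lemma}\label{lem:cover}
Cut two strings into labelled pieces of length at most $b$, with the labels spelling words $x$ and $x'$. If $Z$ is embedded in both strings, then at most $b\cdot\lcs(x,x')$ positions of $Z$ land in two pieces with equal labels.
\end{lemma}
\begin{proof}
Join two equally labelled pieces if some position of $Z$ lands in both. No two edges cross, so every matching has size at most $\lcs(x,x')$. By K\H{o}nig's theorem, that many pieces cover all edges. Each piece receives at most $b$ positions.
\end{proof}

\subsection{Satisfiability of low-depth circuits}
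All circuits have fan-in two and a single output.

\begin{hypothesis}\label{hyp}
There is $s_0>0$ such that satisfiability of Boolean circuits with $m$ inputs and depth at most $m^{1/4}$ cannot be decided in time $O(2^{s_0m})$.
\end{hypothesis}

These circuits include all polynomial-size formulas after balancing, so ETH implies Hypothesis~\ref{hyp}. It is also much weaker than the circuit versions of Strong ETH in~\cite{AHWW16}. Its failure would imply that NEXP has no non-uniform $\mathrm{NC}^1$ circuits~\cite{Wil14,AHWW16}. The choice of assumption matters, because subexponential algorithms for 3-SAT have recently been announced (see the account in~\cite{Sub26}). Such algorithms are not known to refute Hypothesis~\ref{hyp}, since the standard translation to 3-SAT adds a variable for every gate.

\subsection{An interactive proof for low-depth circuits}
Let $\varphi$ have $m$ inputs and depth at most $m^{1/4}$. Let $p\in[m,2m]$ be prime, and let $m/\lfloor\log m\rfloor\le m'\le m$. A vector $w\in\F_p^{m'}$ encodes an assignment: list the lowest $\lfloor\log m\rfloor$ bits of each coordinate and keep the first $m$ bits. Every assignment arises in this way. We call $w$ \emph{satisfying} if its assignment satisfies $\varphi$.

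The next lemma is the protocol of~\cite{GKR15} in the form that we need. Its proof is recalled in Appendix~\ref{sec:gkr}.

\begin{lemma}\label{lem:gkr}
There are integers $\nu=O(m^{1/4})$ and $h=O(m^{1/2})$ with the following property. For $w\in\F_p^{m'}$ and coins $\beta\in\F_p^h$, there are univariate polynomials $\Psi_1,\dots,\Psi_h$ of degree at most $\nu$, where $\Psi_j$ depends only on $w$ and $\beta_1,\dots,\beta_{j-1}$. From $\varphi$ and $\beta$ one can compute, in time $2^{o(m)}$, a linear form $\Lambda$ on $\F_p^{m'}$ and polynomials $Q_0,\dots,Q_h$ of degree at most $2$. The variables of the $Q_e$ are the coefficients of a tuple $\psi=(\psi_1,\dots,\psi_h)$ of polynomials of degree at most $\nu$. Say that $(w,\psi)$ \emph{passes} if
\[Q_0(\psi)=\Lambda(w)\qquad\text{and}\qquad Q_1(\psi)=\dots=Q_h(\psi)=0.\]
\begin{enumerate}
\item If $w$ is satisfying, then $(w,\Psi)$ passes.
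\item If $w$ is not satisfying and $(w,\psi)$ passes, then for some $j$ we have $\psi_j\ne\Psi_j$ but $\psi_j(\beta_j)=\Psi_j(\beta_j)$.
\end{enumerate}
\end{lemma}

\section{Reduction}\label{sec:red}
In this section we prove Theorem~\ref{thm:red}, and deduce Theorem~\ref{thm:hard}. We regard $q,k,\eps$ as constants and take $m$ large. Set
\[\eta=\frac\eps5,\qquad \ell=\Big\lfloor\frac{\eta k}{512q^3\log(1/\eta)}\Big\rfloor,\qquad r=\lceil2\log k\rceil,\qquad u=r^k,\qquad \theta=\Big\lfloor\frac u{4\ell}\Big\rfloor,\]
\[d=u\lceil1/\eta\rceil,\qquad\delta=\frac1{k^3d},\qquad\Gamma=2^{3/\delta},\qquad U=[r]^k\times[\Gamma].\]
If the constant $C$ in Theorem~\ref{thm:red} is large enough, then $2\le r\le\ell\le k/4$. Since $\theta\ge u/(8\ell)$ and $d\le2u/\eta$, we have
\begin{equation}\label{eq:par}
2\theta k/d\ \ge\ qC_0,\qquad\text{where } C_0=64q^2\log(1/\eta).
\end{equation}

\paragraph*{Blocks and cells.} The strings are assembled from the following words.

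\begin{lemma}[Blocks]\label{lem:blocks}
For every $K\ge1$ and $\zeta>0$ there are words $W_1,\dots,W_K$ over $[q]$, of a common length $B$, with the following property. For every word $Y$ there are $\lambda,g_1,\dots,g_K\ge0$ such that $\sum_ag_a^2\le C_0\lambda$, and every embedding of $Y$ in $W_a$ has a span of length at least
\[q|Y|\,(1-\eta+\lambda-g_a)-\zeta B.\]
\end{lemma}

Let $R$ be a multiple of $d$ with $R\ge20k^2|U|^2/\eta$. Apply Lemma~\ref{lem:blocks} with $K=R^{|U|}$ and $\zeta=\eta/(4k^3|U|)$. Put $W=W_1\cdots W_K$ and $N_0=|W|$. View $W$ as a complete $R$-ary tree of depth $|U|$ whose leaves are the blocks. A node at depth $s$ is then an interval of length $B_s=N_0/R^s$.

Number the elements of $U$ as $1,\dots,|U|$. The \emph{holes} of $s\in U$ are the nodes at depth $s$ whose index among their siblings is divisible by $d$. For $E\subseteq U$, the \emph{cell} $W(E)$ is $W$ with the holes of all $s\in E$ deleted. Its length is $(1-1/d)^{|E|}N_0$. We regard an embedding in $W(E)$ as an embedding in $W$ that avoids these holes.

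\begin{lemma}[Cells]\label{lem:cells}
Suppose that $E_1,\dots,E_k\subseteq U$ have pairwise disjoint subsets of size $\theta$. If $Y$ is embedded in each $W(E_i)$, then the spans in $W$ satisfy
\[\frac1k\sum_i\len_i(Y)\ \ge\ q(1-\eta)|Y|-\frac{\eta N_0}k.\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:sound}.

\paragraph*{From the circuit to sets.} Put $D=\lceil m/(\ell\lfloor\log m\rfloor)\rceil$ and apply Lemma~\ref{lem:gkr} with $m'=\ell D$. Write $w=(w^{(1)},\dots,w^{(\ell)})$ with $w^{(j)}\in\F_p^D$, and $\Lambda(w)=\sum_j\Lambda_j(w^{(j)})$. We speak of $k$ \emph{players}, one for each string. The \emph{view} of player $i$ consists of one entry for each of the following rounds, in this order.
\begin{enumerate}
\item A vector $y_i\in\F_p^D$.
\item For $j=1,\dots,h$, two rounds. The first is a vector in $\F_p^{\nu+1}$, which the player multiplies by $i$ and reads as a polynomial $\psi_{i,j}$. The second is a \emph{coin} $\beta_{i,j}\in\F_p$.
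\item A vector $(z_{i,1},\dots,z_{i,k})$ in the space $\mathcal N$ defined below.
\item An index $\sigma_i\in[L]$, with $L$ defined below.
\end{enumerate}
Using its own coins to determine $\Lambda$ and the $Q_e$, player $i$ computes the \emph{record}
\[\mu_i=\big(\psi_i;\ Q_0(\psi_i),\dots,Q_h(\psi_i);\ \Lambda_1(y_i),\dots,\Lambda_\ell(y_i)\big),\qquad\psi_i=(\psi_{i,1},\dots,\psi_{i,h}).\]
Let $\mathcal P$ be the space of vectors $P(X)$ of polynomials over $\F_p$, with the same coordinates as a record, that satisfy two conditions. First, the three groups of coordinates have degrees at most $1$, $2$ and $\ell$, respectively. Second,
\begin{equation}\label{eq:P}
P_{Q_1}(0)=\dots=P_{Q_h}(0)=0,\qquad P_{Q_0}(0)=\sum_{j=1}^{\ell}\big(\text{coefficient of }X^j\text{ in }P_{\Lambda_j}\big).
\end{equation}
This space does not depend on the coins and has dimension $O(m^{3/4})$. Let $\mathcal N$ be the space of tuples in $\mathcal P^k$ that sum to zero. The \emph{tag} of player $i$ is the $k$-tuple whose $j$th entry is $z_{i,j}(j)$ for $j\ne i$, and whose $i$th entry is
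\[\mu_i-\sum_{j\ne i}z_{i,j}(i).\]

For $\xi\in[r]^k$ let $A_\xi=\{i:\xi_i=1\}$. For $i\in A_\xi$, the \emph{value} $\val_i(\xi)$ consists of the player's coins, its tag, and $(z_{i,j})_{j\notin A_\xi}$. Values can be written with $L=O(m^{3/4}\log m)$ bits, where $\delta L$ is an integer. Since $\Gamma^{\delta L}/4^L=2^L$, Lemma~\ref{lem:code} gives a map $\Enc:\{0,1\}^L\to[\Gamma]^L$ whose words have pairwise LCS less than $\delta L$. It is computed in time $2^{o(m)}$. Finally, the view of player $i$ determines the set
\[E_i=\big\{\big(\xi,\ \Enc(\val_i(\xi))[\sigma_i]\big):\ i\in A_\xi\big\}\subseteq U,\]
which always has size $u/r$.

\paragraph*{The strings.} Fix a basis for each round of types 1--3. A view is then a list of $\Delta=D+O(m^{3/4})$ digits in $\F_p$, followed by an index in $[L]$. Form an ordered tree with one level for each digit and a last level for the index. At a digit level, a node has $pm$ children numbered from $0$, and child $e$ carries the digit $e\bmod p$. At the last level, a node has $L$ children. So every leaf spells a view.

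The string $T_i$ is the concatenation, over the leaves from left to right, of the cells $W(E_i)$ that player $i$ computes from these views. It is a subsequence of the \emph{reference string}, which has a copy of $W$ at every leaf. We measure all positions and spans in the reference string. Its length is
\[N=(pm)^\Delta LN_0=2^{(2+o(1))m/\ell}.\]
All the $T_i$ have the same length $n=(1-1/d)^{u/r}N$, and $(1-\eta)N\le n\le N$.

\begin{lemma}[Completeness]\label{lem:complete}
If $\varphi$ is satisfiable, then $T_1,\dots,T_k$ have a common subsequence of length at least $(1-\eps)n$.
\end{lemma}
\begin{proof}
Let $w$ be satisfying. In each round of types 1--3, player $i$ will receive $x_i+t$. Here $t$ is an arbitrary common \emph{mask}, and the \emph{shift} $x_i$ depends only on $w$ and the masks of earlier rounds.

In the first round take $x_i=\sum_ji^jw^{(j)}$. In the coin rounds take $x_i=0$, so that all players have the same coins. In the round for $\psi_{i,j}$ take $x_i=\Psi_j/i$, so that $\psi_{i,j}=\Psi_j+it$. Then $y_i$ and $\psi_i$ are polynomials in $i$ of degrees at most $\ell$ and $1$. Since $(w,\Psi)$ passes, there is $P\in\mathcal P$ with $\mu_i=P(i)$ for all $i$.

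In the round of type 3 take $x_i=Pe_1-Pe_i\in\mathcal N$, where $Pe_j$ has $P$ in coordinate $j$ and zero elsewhere. Put $z=t+Pe_1$. Then $\sum_jz_j=P$, and $z_{i,j}=z_j$ for $j\ne i$. Hence every player has the tag $(z_j(j))_{j\in[k]}$, and all players in $A_\xi$ have the same value for $\xi$. If they also have the same index, then $|\bigcup_iE_i|\le u$. Their cells then share the subsequence $W(\bigcup_iE_i)$, of length at least $(1-u/d)N_0\ge(1-\eta)N_0$.

It remains to realize these views in the tree. At each digit level choose $e\in\{0,\dots,p(m-1)-1\}$, and let $e\bmod p$ be the mask digit. String $i$ moves to child $e+x$, where $x\in\{0,\dots,p-1\}$ is its shift digit. At the last level all strings move to the same child. Run through all choices in lexicographic order. Since shifts depend only on earlier choices, every string visits its leaves from left to right. This gives a common subsequence of length at least $(1-1/m)^\Delta(1-\eta)N$. As $\Delta=o(m)$, this is at least $(1-\eps)n$.
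\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\varphi$ is unsatisfiable, then every common subsequence of $T_1,\dots,T_k$ has length at most $(1/q+\eps)n$.
\end{lemma}

\subsection{Proof of Soundness}\label{sec:sound}
We work upwards, from blocks to cells to the whole strings.

\subsubsection{Inside a block: A gain in one block is a loss in all blocks}
\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
\emph{The words.} Let $J=\lceil\log_4(1/\eta)\rceil+1$. Then $4^{1-J}\le\eta$, and $J\le\log(1/\eta)$ because $\eta\le1/16$. For $j<J$ and $b,c\in[q]$, put
\[\gamma_j=\ln(1+2^{j-J})\in[2^{j-J-1},2^{j-J}],\qquad\kappa_j(c\mid b)=\frac{e^{\gamma_j[c=b]}}{q-1+e^{\gamma_j}}.\]
Define a distribution on $[q]^J$ by $\pi(c_1,\dots,c_J)=\frac1q\prod_{j<J}\kappa_j(c_j\mid c_J)$. Its values are positive rationals. Let $M$ be a large multiple of the denominators of all the conditional probabilities $\pi(c_j\mid c_1,\dots,c_{j-1})$. Put $L_s=M^{2(JK-s)}$ for $0\le s\le JK$, and put $B=L_0$ and $s(j,a)=(j-1)K+a$.

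To build $W_a$, start with $[B]$ as a single part, and do the following for $j=1,\dots,J$. Cut every current part into \emph{$j$-periods} of length $ML_{s(j,a)}$. Cut each period into $q$ new parts, one for each $c_j\in[q]$, of relative length $\pi(c_j\mid c_1,\dots,c_{j-1})$. The new parts have lengths divisible by $L_{s(j,a)}$, so the next cut is possible. Each position $x$ receives labels $c_1(x),\dots,c_J(x)$, and its symbol is $c_J(x)$.

\emph{The numbers $\lambda$ and $g_a$.} We may assume $1\le|Y|\le B$. Cut $Y$ from the left into \emph{$s$-windows} of length $L_s$, the last possibly shorter. For a position $\tau$ of $Y$, let $f_s(\tau)\in[0,1]^q$ be the vector of symbol frequencies in its $s$-window. For uniform $\tau$ the sequence $(f_s)$ is a martingale. Put
\[V_s=\E\big(1-\|f_s\|^2\big),\qquad v_s=V_{s-1}-V_s=\E\|f_s-f_{s-1}\|^2,\]
\[\lambda=\frac1{64q}\sum_{j=1}^J4^{j-J}V_{(j-1)K},\qquad g_a=\sqrt q\sum_{j=1}^J2^{j-J}\sqrt{v_{s(j,a)}}.\]
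Since $\sum_av_{s(j,a)}\le V_{(j-1)K}$, Cauchy--Schwarz gives $\sum_ag_a^2\le64q^2J\lambda\le C_0\lambda$.

\emph{A weight on the span.} Fix $a$ and an embedding of $Y$ in $W_a$, with a span of length $\len$. Below, $O(\cdot)$ hides constants that depend only on $q$ and $J$. For $x$ in the span, let $\tau(x)$ be the last position of $Y$ embedded at or before $x$. With $f=f_{s(j,a)-1}(\tau(x))$, define a distribution $\chi_j^x$ on $[q]$ by
\[\chi_j^x(c)=\frac{e^{\gamma_jf(c)}}{\sum_{c'}e^{\gamma_jf(c')}}\quad(j<J),\qquad\chi_J^x(c)=f(c).\]
Let $\omega_0(x)=1$ and
\[\omega_j(x)=\omega_{j-1}(x)\,\frac{\chi_j^x(c_j(x))}{\pi(c_j(x)\mid c_1(x),\dots,c_{j-1}(x))}.\]
All these weights are $O(1)$.

Write $s=s(j,a)$. Consider a $j$-period inside the span on which $\tau(x)$ stays in one $(s-1)$-window. On this period $\omega_{j-1}$ and $\chi_j^x$ are constant, so $\omega_j$ and $\omega_{j-1}$ have the same sum. At most $B/L_{s-1}+2$ other $j$-periods meet the span, and their total length is at most $3B/M$. Therefore
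\begin{equation}\label{eq:up}
\sum_x\omega_J(x)\le\len+O(B/M).
\end{equation}

Now keep only the positions $x$ used by the embedding. If $x$ is the image of $\tau$, then $c_J(x)=Y[\tau]$ and $\omega_J(x)>0$. We use $\omega_J\ge q(1+\ln(\omega_J/q))$ and
\begin{equation}\label{eq:log}
\ln\frac{\omega_J(x)}q=\sum_{j<J}\ln\frac{\chi_j^x(c_j)}{\kappa_j(c_j\mid Y[\tau])}+\ln\chi_J^x(Y[\tau]).
\end{equation}
We bound the sum of each term over $\tau$. The label $c_j$ changes at most $qB/(ML_s)$ times along $W_a$, where again $s=s(j,a)$. So the $s$-windows on which $c_j$ is not constant contain at most $qB/M$ positions of $Y$.

\emph{The terms with $j<J$.} With $f=f_{s-1}(\tau)$ and $\gamma=\gamma_j$, the $j$th term of~\eqref{eq:log} equals
\[\ln\frac{q-1+e^\gamma}{\sum_ce^{\gamma f(c)}}\ -\ \gamma\big([c_j=Y[\tau]]-f(c_j)\big).\]
Expanding the exponentials gives $q-1+e^\gamma-\sum_ce^{\gamma f(c)}\ge\frac{\gamma^2}2(1-\|f\|^2)$. Also $q-1+e^\gamma\le2q$, so the logarithm is at least $\frac{\gamma^2}{4q}(1-\|f\|^2)$. Its average over $\tau$ is thus at least
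\[\frac{\gamma_j^2}{4q}V_{s-1}\ge\frac{4^{j+1-J}}{64q}V_{jK}.\]
These bounds sum over $j<J$ to at least $\lambda-\eta$.

On an $s$-window where $c_j$ is constant, $[c_j=Y[\tau]]-f(c_j)$ has average $f_s(c_j)-f_{s-1}(c_j)\le\|f_s-f_{s-1}\|$. Its sum over all $\tau$ is therefore at most $|Y|\sqrt{v_s}+qB/M$.

\emph{The last term.} Let $s=s(J,a)$. The inequality $-t\ln t\le\sqrt{t(1-t)}$ on $[0,1]$ gives $-\sum_cf(c)\ln f(c)\le\sqrt{q(1-\|f\|^2)}$. Hence the last term of~\eqref{eq:log} sums to at least $-|Y|\sqrt{qV_{s-1}}$. A window on which $c_J$ is constant repeats one symbol, so $|Y|V_s\le qB/M$. Since $V_{s-1}=v_s+V_s$, the sum is at least $-|Y|\sqrt{qv_s}-qB/\sqrt M$.

Combining these bounds with~\eqref{eq:up} gives $\len\ge q|Y|(1-\eta+\lambda-g_a)-O(B/\sqrt M)$. Take $M$ large enough.
\end{proof}

\subsubsection{Inside a cell: Disjoint holes cancel the gains}
\begin{proof}[Proof of Lemma~\ref{lem:cells}]
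Say that string $i$ \emph{owns} the $\theta$ elements of its subset. Let the \emph{$s$-segments} be the segments of $Y$ with respect to the nodes of $W$ at depth $s$. They are nested, there are at most $kR^s$ of them, and $Y$ is the only $0$-segment.

For a $|U|$-segment $I$, let $\lambda_I$ and $g_{I,a}$ be given by Lemma~\ref{lem:blocks}, and put $\tax(I)=q\lambda_I|I|$. Extend $\tax$ additively to intervals that are unions of such segments. For these intervals define
\[G_i(I)=q(1-\eta)|I|+\tax(I)-\len_i(I),\qquad G_i(\emptyset)=0.\]
If $I$ is cut into consecutive intervals $I_t$, then $\sum_tG_i(I_t)-G_i(I)$ is the number of positions between their spans. In particular
\begin{equation}\label{eq:sub}
\sum_tG_i(I_t)\ge G_i(I).
\end{equation}
A vector $\rho\in[0,s]^k$ is \emph{admissible} for an $s$-segment $I$ if the strings with $\rho_i>0$ embed $I$ in distinct nodes at depth $s$. Its potential is
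\[\Pi(I,\rho)=\sum_i\big(2\rho_iG_i(I)-\rho_i^2|I|\big).\]

\begin{clm}\label{clm:step}
Let $\rho$ be admissible for an $(s-1)$-segment $I$, whose $s$-segments are $I_1,I_2,\dots$. If string $o$ owns $s$, there are admissible vectors $\rho^t$ for the $I_t$ with
\[\sum_t\Pi(I_t,\rho^t)\ge\Pi(I,\rho)+\frac2dG_o(I)-10|U|B_s.\]
If no string owns $s$, there are such vectors with $\sum_t\Pi(I_t,\rho^t)\ge\Pi(I,\rho)$.
\end{clm}
\begin{proof}
If there is no owner, take $\rho^t=\rho$ and use~\eqref{eq:sub}.

Otherwise, let $j$ be the string of positive weight in the same depth-$(s-1)$ node as $o$. If there is none, let $j=o$. Let $I^0$ extend from the first to the last $I_t$ on which $j$ and $o$ are in the same depth-$s$ node. Write $I=I^-I^0I^+$, where some parts may be empty. If $j=o$, then $I^0=I$.

On $I^0$, give $o$ the weight $\rho_j+1/d$, and give $j$ the weight $0$ if $j\ne o$. On $I^-$ and $I^+$, give $o$ the weight $1/d$ and let $j$ keep $\rho_j$. All other weights stay the same. These vectors are admissible.

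Let $I^*$ be one of the three parts. Its span under $o$ has length at least $|I^*|$, and every $d$th node at depth $s$ is a hole for $o$. These holes lie between the spans of the $I_t$. Hence
\[\sum_{I_t\subseteq I^*}G_o(I_t)\ge G_o(I^*)+\frac{|I^*|}d-B_s.\]
If $o$ has weight $\alpha+1/d$ on $I^*$, then its total contribution there is at least
\[2\alpha G_o(I^*)-\alpha^2|I^*|+\frac2dG_o(I^*)-2\Big(\alpha+\frac1d\Big)B_s,\]
because $\frac2d(\alpha+\frac1d)-(\alpha+\frac1d)^2\ge-\alpha^2$. We use this with $\alpha=\rho_j$ on $I^0$, and with $\alpha=0$ on $I^\pm$.

Strings $j$ and $o$ begin $I^0$ in the same node and end it in the same node. So $G_o(I^0)\ge G_j(I^0)-2B_s$. Add the contributions of $j$ on $I^\pm$, and apply~\eqref{eq:sub}. Together, $j$ and $o$ contribute at least
\[2\rho_jG_j(I)-\rho_j^2|I|+\frac2dG_o(I)-10|U|B_s.\]
By~\eqref{eq:sub}, the contributions of the other strings do not decrease.
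\end{proof}

Start with $\rho=0$ on $Y$, and apply Claim~\ref{clm:step} to all segments, one depth at a time. The errors at depth $s$ add up to at most $kR^{s-1}\cdot10|U|B_s=10k|U|N_0/R$. By~\eqref{eq:sub}, the potentials of the $|U|$-segments sum to at least
\[\frac{2\theta}d\sum_iG_i(Y)-\frac{10k|U|^2N_0}R.\]

On a $|U|$-segment $I$, the strings of positive weight lie in distinct blocks $a(i)$. Lemma~\ref{lem:blocks} gives $G_i(I)\le q|I|g_{I,a(i)}+\zeta B$. Using $2\rho y-\rho^2\le y^2$, we get
\[\Pi(I,\rho)\le q^2|I|\sum_ag_{I,a}^2+2k|U|\zeta B\le qC_0\tax(I)+2k|U|\zeta B.\]
There are at most $kK$ such segments. By the choice of $R$ and $\zeta$,
\[\frac{2\theta}d\sum_iG_i(Y)\le qC_0\tax(Y)+\frac{\eta N_0}k.\]
Divide by $2\theta k/d$ and use~\eqref{eq:par}. This gives $\frac1k\sum_iG_i(Y)\le\tax(Y)+\eta N_0/k$, which is the assertion.
\end{proof}

\subsubsection{Across cells: Unsatisfiability leads to disjoint holes}
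Assume now that $\varphi$ is unsatisfiable, and consider an arbitrary tuple of $k$ views. Let $S$ be a set of $\ell+1$ players. Interpolate $(y_i)_{i\in S}$ by a polynomial of degree at most $\ell$, and let $w_S$ list its coefficients of $X,\dots,X^\ell$. Interpolate $(\psi_{i,j})_{i\in S}$ in the same way, and let $\psi_{S,j}$ be the constant coefficient. Let $\Psi_{S,j}$ be the polynomial $\Psi_j$ for $w_S$ and the coins of the first player in $S$. Define
\[\Bad_j=\{\beta\in\F_p:\ \psi_{S,j}\ne\Psi_{S,j}\text{ and }\psi_{S,j}(\beta)=\Psi_{S,j}(\beta)\text{ for some }S\}.\]
This set has size at most $2^k\nu$, and it depends only on the rounds before the $j$th coin. Call the tuple of views \emph{regular} if both of the following hold.
\begin{enumerate}
\item[(R1)] $\beta_{i,j}\notin\Bad_j$ for all $i$ and $j$.
\item[(R2)] If $i,i'\in A_\xi$ and $\val_i(\xi)\ne\val_{i'}(\xi)$, then $\Enc(\val_i(\xi))[\sigma_i]\ne\Enc(\val_{i'}(\xi))[\sigma_{i'}]$.
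\end{enumerate}
Call a set $S$ of players \emph{coherent} if its members have the same coins and the same tag, and for every $j$ the members other than $j$ agree on $z_{i,j}$.

\begin{clm}\label{clm:coherent}
In a regular tuple, every coherent set has at most $\ell$ players.
\end{clm}
\begin{proof}
Subsets of coherent sets are coherent, so suppose that $S$ is coherent and $|S|=\ell+1$. Let $z_j$ be the common value of $z_{i,j}$ for $i\in S\setminus\{j\}$, and put $P=\sum_jz_j\in\mathcal P$. For $i\in S$, the $i$th entry of the tag is $\mu_i-\sum_{j\ne i}z_j(i)$ according to player $i$. It is $z_i(i)$ according to every other member. Hence $\mu_i=P(i)$ for all $i\in S$.

So $P$ is the polynomial of degree at most $\ell$ that interpolates the records of $S$. Its first group of coordinates has the form $\psi_S+Xt$, where $\psi_S=(\psi_{S,j})_j$. The polynomial $Q_e(\psi_S+Xt)$ has degree at most $2\le\ell$ and agrees with $P_{Q_e}$ on $S$, so the two are equal. Likewise, $P_{\Lambda_j}$ is $\Lambda_j$ applied to the interpolant of $(y_i)_{i\in S}$. Now~\eqref{eq:P} says that $(w_S,\psi_S)$ passes with the common coins of $S$. Since $w_S$ is not satisfying, Lemma~\ref{lem:gkr} contradicts (R1).
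\end{proof}

\begin{clm}\label{clm:hall}
In a regular tuple, the sets $E_1,\dots,E_k$ have pairwise disjoint subsets of size $\theta$.
\end{clm}
\begin{proof}
Partition the players by their coins and tags, and give each player an empty list $\mathcal J_i$. While some part is not coherent, choose $j$ such that its members other than $j$ disagree on $z_{i,j}$. Split those members into classes according to $z_{i,j}$, and choose one largest class. If player $j$ is in the part, add it to that class. Add the index $j$ to the list of every player in the other classes. Each addition at least halves the player's part. So in the end $|\mathcal J_i|\le\log k$ and $i\notin\mathcal J_i$. By Claim~\ref{clm:coherent}, every final part has size at most $\ell$.

Call $i$ \emph{clean} for $\xi$ if $i\in A_\xi$ and $\mathcal J_i\cap A_\xi=\emptyset$. Two clean players from different final parts have different values for $\xi$. This is clear if their coins or tags differ. Otherwise they were separated at some index $j$, which is on the list of one of them. Then $j\notin A_\xi$, so neither player is $j$. They therefore disagree on $z_{i,j}$, which is part of the value. By (R2), their elements of $U$ with first coordinate $\xi$ differ.

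Whenever $i$ is clean for $\xi$, let it take a share $1/t$ of its element with first coordinate $\xi$, where $t$ is the number of players of its part in $A_\xi$. The shares of any one element total at most $1$.

For uniform $\xi$, player $i$ is clean with probability at least $\frac1r(1-\frac{\log k}r)\ge\frac1{2r}$. Conditioned on this, $\E\,t\le1+\ell/r$. By Jensen's inequality, the shares of player $i$ total at least
\[\frac u{2r(1+\ell/r)}\ge\frac u{4\ell}\ge\theta.\]
Thus $|\bigcup_{i\in S}E_i|\ge\theta|S|$ for every $S\subseteq[k]$, and Hall's theorem gives the subsets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Let $Z$ be a common subsequence, and fix an embedding in each $T_i$. Each position of $Z$ lands in $k$ leaves, and so determines a tuple of views. We first count the positions whose tuples are not regular.

For (R1), fix $j$, and cut the reference string into the nodes just above the level of the $j$th coin. Let $N'$ be their length. There are at most $kN/N'$ segments, and $\Bad_j$ is constant on each. Within one segment, a string stays in one node, and the children carrying a coin in $\Bad_j$ have total length at most $2^k\nu N'/p$. Summing over segments, strings and $j$, at most $hk^22^k\nu N/p=O(m^{-1/4})N$ positions violate (R1).

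For (R2), cut the reference string into the nodes just above the leaves. There are at most $kN/(LN_0)$ segments, and all values are constant on each. Fix a segment and a triple $(i,i',\xi)$ with different values. By Lemma~\ref{lem:cover}, at most $\delta LN_0$ positions of the segment violate (R2) for this triple. The total is at most $k^3u\delta N\le\eta N$.

So for large $m$, at most $2\eta N$ positions are irregular. Now cut the reference string into its leaves. There are at most $kN/N_0$ segments, and the tuple of views is constant on each. By Claim~\ref{clm:hall}, Lemma~\ref{lem:cells} applies to each regular segment. The spans of different segments are disjoint, so summing gives
\[N\ge q(1-\eta)(|Z|-2\eta N)-\eta N.\]
Since $N\le n/(1-\eta)$ and $\eta\le1/25$,
\[|Z|\le\Big(\frac{1+\eta}{q(1-\eta)^2}+\frac{2\eta}{1-\eta}\Big)n\le\Big(\frac1q+5\eta\Big)n.\qedhere\]
\end{proof}

\paragraph{Proof of Theorems~\ref{thm:red} and~\ref{thm:hard}:} The word $W$ depends only on $q$, $k$ and $\eps$, and each set $E_i$ is computed in time $2^{o(m)}$. So the strings are built in time $N\cdot2^{o(m)}=O(2^{3m/\ell})$. Since $\ell\ge c_q\eps k/\log(1/\eps)$ for a constant $c_q>0$, Lemmas~\ref{lem:complete} and~\ref{lem:sound} prove Theorem~\ref{thm:red}.

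Let $C_1$ be the constant of Theorem~\ref{thm:red}, and put $c=s_0/C_1$. Choose $C\ge C_1$ so large that $c\eps k/\log(1/\eps)\ge1$ throughout the range of Theorem~\ref{thm:hard}. An algorithm for the $\eps$-gap problem with this exponent would decide satisfiability in time $O(2^{s_0m})$, contrary to Hypothesis~\ref{hyp}. \qed

\section{Algorithm}\label{sec:alg}
Theorem~\ref{thm:alg} reduces to the following statement about binary strings. The notation in this section is independent of Section~\ref{sec:red}.

\begin{lemma}\label{lem:binary}
For $0<\delta\le10^{-3}$, a $(1/2+\delta)$-approximate LCS of binary strings $T_1,\dots,T_k$ of length at most $n$ can be found in time $k^{O(\log(1/\delta))}n^{O(\delta k+1)}$.
\end{lemma}
\begin{proof}
Let $J=O(\log k)$ be a multiple of $20$ with $2^{0.37J}>k$. Since $\binom J{0.05J}\le2^{0.29J}$, Lemma~\ref{lem:code} gives $k+1$ binary words of length $J$ with pairwise LCS less than $0.95J$.

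Let $Z$ be an LCS and let $L=|Z|$. We try every value of $L$ and return the longest common subsequence found. If $L<1000(J+1)$, test all $2^L=k^{O(1)}$ words of length $L$. Otherwise perform the following three steps.

\emph{Step 1: Words with few runs.} Test all words of length at most $L$ that have at most $J$ runs, with all run lengths divisible by $\lceil\delta L/J\rceil$. There are $(1/\delta)^{O(J)}$ of them. Rounding down $J$ run lengths loses fewer than $\delta L$ symbols. So this step succeeds unless
\begin{equation}\label{eq:runs}
\text{every subsequence of $Z$ with at most $J$ runs has length less than }(1/2+2\delta)L.
\end{equation}
We assume~\eqref{eq:runs} from now on.

\emph{Step 2: A reference string.} Put $L'=\lceil(1/2+\delta)L\rceil$ and $b=\lceil L'/J\rceil$, so that $bJ\le0.502L$. In each of the $k+1$ words, repeat every symbol $b$ times and keep the first $L'$ symbols. If one of the resulting words is a common subsequence, we are done. Otherwise two of them, $Y$ and $Y'$, both fail to embed in the same string $T_i$.

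Embed $Y$ greedily in $T_i$ as far as possible, and let $S$ be the set of positions used. Then $|S|<(1/2+\delta)L$. Cutting $T_i$ after each completed run of $Y$ gives at most $J$ pieces. In each piece, $S$ consists of all occurrences of one symbol. Let $P$ be the image of an embedding of $Z$ in $T_i$. The positions in $P\setminus S$ spell a subsequence of $Z$ with at most $J$ runs. By~\eqref{eq:runs},
\[|S\cap P|>(1/2-2\delta)L\qquad\text{and hence}\qquad|S\setminus P|<3\delta L.\]
The same holds for the set $S'$ obtained from $Y'$.

The positions in $S\cap S'$ spell a common subsequence of $Y$ and $Y'$. By Lemma~\ref{lem:cover}, $|S\cap S'|\le0.95\,bJ\le0.477L$. Let $T^*$ be the subsequence of $T_i$ at the positions $S\cup S'$. Then
\[|T^*|\ge(1-4\delta)L-0.477L\ge0.519L.\]
Moreover, deleting at most $6\delta L$ symbols turns $T^*$ into a subsequence of $Z$.

\emph{Step 3: Groups.} Split the input strings into at most $\lfloor1/(600\delta)\rfloor$ groups of size at most $1200\delta k+1$. For each group, use dynamic programming to find an LCS of the group together with $T^*$, as a set of positions of $T^*$. Each such set misses at most $6\delta L$ positions. The intersection of these sets spells a common subsequence of all the inputs. Its length is at least $0.519L-0.01L\ge(1/2+\delta)L$.
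\end{proof}

\paragraph{Proof of Theorem~\ref{thm:alg}:} Put $\delta=q\eps/2$. If $\delta>10^{-3}$, exact dynamic programming is within the time bound. Otherwise, as in~\cite{AV21}, apply Lemma~\ref{lem:binary} to the restriction of the input to each pair of symbols. The two most frequent symbols of an LCS make up at least a $2/q$ fraction of it. So the best answer has ratio at least $\frac2q(\frac12+\delta)=\frac1q+\eps$. \qed

\section{Conclusion}
Over every fixed alphabet, improving the trivial ratio for Multi-LCS by $\eps$ takes time $n^{\widetilde\Theta(\eps k)}$, assuming that satisfiability of low-depth circuits takes exponential time. Two questions remain. The first is whether the factor $\log(1/\eps)$ between the exponents can be removed. In our lower bound it comes only from the number of bias levels in Lemma~\ref{lem:blocks}. The second is whether the gap problem is W[1]-hard. Our reduction does not show this, because the interactive proof has to be shorter than the logarithm of the string length.

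\appendix
\section{Proof of Lemma~\ref{lem:gkr}}\label{sec:gkr}
Each bit of the encoded assignment is a polynomial of degree less than $p$ in one coordinate of $w$. It therefore has an arithmetic circuit of depth $O(\log m)$. Combining these with $\varphi$ gives an arithmetic circuit of depth $O(m^{1/4})$ that outputs $1$ if $w$ is satisfying and $0$ otherwise.

Arrange this circuit in layers $V_0,\dots,V_T:\{0,1\}^\nu\to\F_p$, with $T,\nu=O(m^{1/4})$ and $\nu\ge2$. Keep an entry equal to $1$ in every layer. We may then assume that $V_0$ lists $1$, $w$ and zeros, that $V_T(0)$ is the output, and that
\[V_t(g)=\sum_{a,b\in\{0,1\}^\nu}c_t(g,a,b)\,V_{t-1}(a)\,V_{t-1}(b)\]
for known coefficients $c_t$. A tilde denotes the multilinear extension.

We maintain a claim, starting with $\widetilde V_T(0)=1$. Suppose that the current claim concerns $\widetilde V_t(z)$, where $z$ is determined by the coins so far. Put
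\[f(a,b)=\widetilde c_t(z,a,b)\,\widetilde V_{t-1}(a)\,\widetilde V_{t-1}(b).\]
Then $\widetilde V_t(z)$ is the sum of $f$ over $\{0,1\}^{2\nu}$. The next $2\nu$ rounds treat the variables of $f$ one at a time. In such a round $j$, the polynomial $\Psi_j(X)$ is obtained from $f$ by setting the earlier variables to their coins, setting the current variable to $X$, and summing over Boolean values of the later variables. It has degree at most $2$. The equation $Q_j=0$ says that $\psi_j(0)+\psi_j(1)$ is the claimed value. The new claim is that $\Psi_j(\beta_j)$ equals $\psi_j(\beta_j)$.

After these rounds, the claim concerns $f(a,b)$ for points $a,b$ determined by the coins. In one more round $j$, let $\Psi_j(X)=\widetilde V_{t-1}((1-X)a+Xb)$, which has degree at most $\nu$. The equation $Q_j=0$ says that $\widetilde c_t(z,a,b)\,\psi_j(0)\,\psi_j(1)$ is the claimed value. The new claim is again that $\Psi_j(\beta_j)$ equals $\psi_j(\beta_j)$, and it concerns a value of $\widetilde V_{t-1}$.

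After $h=T(2\nu+1)$ rounds, the claim concerns a value of $\widetilde V_0$, which is an affine function of $w$. We write this last claim as $Q_0(\psi)=\Lambda(w)$. All equations have degree at most $2$, and they are computable from $\varphi$ and $\beta$ in time $2^{O(m^{1/4})}$.

If $w$ is satisfying and $\psi=\Psi$, then every claim is true and every equation holds. Now suppose that $w$ is not satisfying and $(w,\psi)$ passes. The first claim is false and the last is true, so some round $j$ turns a false claim into a true one. Its equation holds for a false claimed value, so $\psi_j\ne\Psi_j$. Its new claim is true, so $\psi_j(\beta_j)=\Psi_j(\beta_j)$. \qed

\end{document}
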